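\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,mathtools,geometry}
\def\Z{\mathbb{Z}}
\def\QH{\mathrm{QH}}
\def\Aut{\mathrm{Aut}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Sharp bounds for Archdeacon embeddings]{Biembeddings of Archdeacon type: sharp bounds on their symmetries and on their number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A quasi-Heffter array with $N$ entries and a pair of compatible orderings defines a $\Z_v$-regular biembedding of $K_{\frac vt\times t}$, where $v=2N+t$. Costa proved that, for fixed $t$ and randomly placed entries, its automorphism group is larger than $\Z_v$ with probability $O(1/N)$.

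We find the optimal bound, including the leading constant. It has order $(N!)^{-2/5}e^{O(N)}$ and holds uniformly in $t$. We also prove that, for \emph{every} array, and so in particular for every Heffter array, all but an exponentially small proportion of the compatible orderings give the group $\Z_v$.

As an application, we show that the arrays with $h$ entries per row and $k$ per column define $(N!)^{2-1/h-1/k}e^{O(N)}$ non-isomorphic biembeddings, for all admissible parameters. For fixed $h$ and $k$ we obtain an asymptotic formula.
\end{abstract}
\maketitle

\section{Introduction}
A matrix in which empty cells are allowed is called a partially filled array. Archdeacon \cite{A} used certain arrays of this kind, the Heffter arrays, to construct face $2$-colorable embeddings (\emph{biembeddings}) of complete graphs. We work in the wider class introduced by Costa in \cite{C}.

\begin{defin}
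Let $N=mh=nk$, let $t$ divide $2N$, set $v=2N+t$, and let $J$ be the subgroup of order $t$ of $\Z_v$. A \emph{quasi-Heffter array} $\QH_t(m,n;h,k)$ is an $m\times n$ partially filled array over $\Z_v$ such that:
\begin{itemize}
\item[(a)] there are $h$ entries in every row and $k$ in every column,
\item[(b)] the entries and their negatives list each element of $\Z_v\setminus J$ once.
\end{itemize}
It is a (relative) \emph{Heffter array} if all row and column sums are zero, and a \emph{non-zero sum Heffter array} if none of them is.
\end{defin}

Such an array, together with \emph{compatible} cyclic orderings of its rows and columns, defines a biembedding $\Pi$ of the complete multipartite graph $K_{\frac vt\times t}$ into an orientable surface (see Section 2). The translations of $\Z_v$ are automorphisms of $\Pi$, and we write $\Aut(\Pi)=\Z_v$ when there are no others. Costa and Mella \cite{CM}, using arrays of Buratti \cite{B}, showed that the group can be much larger.

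The main theorem of \cite{C} says that this is unusual. If the filled cells, their orderings and the set of entries are prescribed, and the entries are placed at random, then $\Aut(\Pi)\ne\Z_v$ has probability $O(1/N)$ for fixed $t$. The same is proved there for non-zero sum arrays, but not for Heffter arrays. As a consequence, \cite{C} gives a lower bound of order $N!/\phi(v)$ on the number of non-isomorphic embeddings, for fixed $t$ and certain square parameters, where $\phi$ is Euler's function. We are not aware of a later improvement of either result. Exponential lower bounds for Heffter arrays are in \cite{CP}. Spiga and Sterzi \cite{SS} proved that almost all Cayley maps have the smallest possible group. This does not apply here, since the Archdeacon embeddings form a vanishing proportion of the Cayley maps on $\Z_v$.

In Section 3 we replace $O(1/N)$ by
\[
(1+o(1))\,\frac{2^{2N/5}\,(N/5)!\,(2N/5)!}{N!}=(N!)^{-2/5}e^{O(N)},
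\]
with no restriction on $t$, and we show that this value is attained for infinitely many $N$. For complete graphs the optimal exponent is $-2/3$ instead of $-2/5$ (Theorem \ref{main} and Examples \ref{ex5} and \ref{ex1}). In Section 4 we keep the array fixed and choose only the orderings at random. For every array, the probability of $\Aut(\Pi)\neq\Z_v$ is then exponentially small (Theorem \ref{every}). It follows that almost all the embeddings that come from Heffter arrays have group $\Z_v$. Finally, in Section 5 we determine the number of non-isomorphic Archdeacon embeddings, up to a factor $e^{O(N)}$ in general and up to a factor $1+o(1)$ for fixed $h,k$ (Theorem \ref{number}). This number is always at least $(N!)^{4/3-o(1)}$.

\section{The Archdeacon Embedding}
Throughout, $h,k\ge3$, $q=v/t$ and $S=\Z_v\setminus J$. Thus $J=q\Z_v$, $v\le 4N$, and no element of $S$ equals its negative. We view $K_{q\times t}$ as the Cayley graph on $\Z_v$ with connection set $S$. Permutations are composed from right to left.

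\begin{defin}[\cite{A,C}]
Let $A$ be a $\QH_t(m,n;h,k)$ with set of entries $\Omega$. Let $\omega_r$ and $\omega_c$ be permutations of $\Omega$ whose orbits are, respectively, the rows and the columns. They are \emph{compatible} if $\omega_c\omega_r$ is an $N$-cycle. In this case
\begin{equation}\label{rho}
\rho(a)=-\omega_r(a),\qquad \rho(-a)=\omega_c(a)\qquad(a\in\Omega)
\end{equation}
defines a $2N$-cycle $\rho$ on $S$. The \emph{Archdeacon embedding} $\Pi(\rho)$ is the embedding with rotation $(x,x+a)\mapsto(x,x+\rho(a))$.
\end{defin}

The orbits of $\rho^2$ are $\Omega$ and $-\Omega$. Comparing signs of permutations, we see that compatibility forces $m+n+N$ to be odd. So we call the parameters \emph{admissible} if
\[
N=mh=nk,\quad 3\le h\le n,\quad 3\le k\le m,\quad t\mid 2N,\quad m+n+N\text{ is odd}.
\]
Unless stated otherwise, estimates are for $N\to\infty$ and are uniform over all admissible parameters. A factor $e^{O(N)}$ lies between $e^{-CN}$ and $e^{CN}$ for an absolute constant $C$.

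An \emph{isomorphism} from $\Pi(\rho)$ to $\Pi(\rho')$ of \emph{sign} $\varepsilon=\pm1$ is a graph automorphism $\sigma$ such that
\[
\sigma(x+\rho(a))-\sigma(x)=(\rho')^{\varepsilon}\big(\sigma(x+a)-\sigma(x)\big)\qquad(x\in\Z_v,\ a\in S).
\]
In particular a \emph{multiplier} $\mu_u:x\mapsto ux$, with $u\in\Z_v^*$, is such an isomorphism exactly when $\mu_u\rho\mu_u^{-1}=(\rho')^\varepsilon$. Let $\Aut^+(\Pi)$ be the group of automorphisms of sign $+1$, and let a subscript $0$ denote the stabilizer of $0$. We will use the following standard facts, see \cite[Section 3]{C}. The group $\Aut_0(\Pi)$ acts faithfully on $S$, as a subgroup of the dihedral group of the cycle $\rho$. Its elements of sign $+1$ act as powers of $\rho$, and the others as reflections.

The \emph{skeleton} $B$ of an array is its set of filled cells. We also regard $B$ as the edge set of a simple bipartite graph whose vertices are the rows and the columns. Compatible orderings induce permutations $\alpha_r,\alpha_c$ of $B$, and we call $(B,\alpha_r,\alpha_c)$ an \emph{ordered skeleton}.

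For any graph, let $\iota$ exchange the two halves of each edge. A \emph{rotation} is a permutation $R$ of the half-edges whose orbits are the sets of half-edges at the vertices. It has \emph{one face} if $R\iota$ is a single cycle. The compatible pairs on $B$ are exactly the one-face rotations of the graph $B$, which must therefore be connected.

\begin{lem}\label{three}
If $a,b,c$ occur in this cyclic order on a cycle of a permutation $\gamma$, then $(a\,b\,c)\gamma$ has the same orbits as $\gamma$.
\end{lem}
\begin{proof}
The cycle $(a\,X\,b\,Y\,c\,Z)$, where $X,Y,Z$ are words, becomes $(b\,Y\,a\,X\,c\,Z)$.
\end{proof}

We call a spanning tree \emph{even} if the remaining edges can be oriented so that all in-degrees are even. This holds if each component formed by the remaining edges has an even number of edges: orient them arbitrarily, and reverse paths between vertices of odd in-degree. The next lemma is a counting version of a construction of Xuong \cite{X}.

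\begin{lem}\label{tree}
A graph with $E\geq1$ edges, degrees $d_x$, and an even spanning tree has at least $8^{-E}\prod_x(d_x-1)!$ one-face rotations.
\end{lem}
\begin{proof}
Let $2s_x$ be the in-degree of $x$. Detach the head half-edge of every oriented edge from its vertex, making it end at a new leaf. The result is a tree. It has $\prod_x(d_x-2s_x-1)!$ rotations $R$, and each has one face.

At each vertex $x$ fix a half-edge $z$ that was not detached. Arrange the detached ones in a sequence of unordered pairs, in one of $(2s_x)!/2^{s_x}$ ways. For each pair $\{y,y'\}$ in turn, multiply $R$ on the left by $(z\,y\,y')$ or $(z\,y'\,y)$. This inserts the pair just before $z$, and by Lemma \ref{three} one of the two choices keeps $R\iota$ a single cycle. Different initial rotations or sequences give different results. Finally, $(d_x-2s_x-1)!\,(2s_x)!\ge(d_x-1)!/2^{d_x}$ and $\sum_x(d_x+s_x)\le3E$.
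\end{proof}

\section{On the Automorphism group}
For $t=1$, Korzhik and Voss \cite{KV} showed that $\Aut_0(\Pi)$ consists of multipliers. We first obtain a substitute for arbitrary $t$. The method, which is to factor the group into two cyclic subgroups, comes from the theory of skew morphisms, see \cite{CJT}.

\begin{prop}\label{list}
There is a set $\Sigma_v$, depending only on $v$, of at most $2v^2$ permutations of $\Z_v$ of prime order such that:
\begin{itemize}
\item[a)] if $\Aut(\Pi)\ne\Z_v$, then $\Aut_0(\Pi)$ contains an element of $\Sigma_v$,
\item[b)] every element of order $2$ in $\Sigma_v$ is a multiplier,
\item[c)] every element of order $3$ in $\Sigma_v$ is a multiplier or, with $v$ even, fixes the even residues and adds a constant to the odd ones.
\end{itemize}
\end{prop}
\begin{proof}
We put in $\Sigma_v$ all the multipliers of prime order, of which there are at most $v$. Let $C$ be the group of the translations $\tau_b:x\mapsto x+b$. A permutation that fixes $0$ and normalizes $C$ is a multiplier. Suppose $\Aut(\Pi)\neq C$. If $\Aut^+(\Pi)=C$, then $C$ has index $2$, and $\Aut_0(\Pi)$ is generated by a multiplier of order $2$.

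Otherwise, let $H\le\Aut^+(\Pi)$ be minimal among the subgroups that properly contain $C$. The group $\Aut^+(\Pi)=C\,\Aut_0^+(\Pi)$ is a product of two cyclic groups, and every such finite group is supersolvable \cite{H}. Maximal subgroups of supersolvable groups have prime index. Hence $H=C\langle\sigma\rangle$, where $\sigma$ fixes $0$ and has prime order $p$. If $C$ is normal in $H$, then $\sigma$ is a multiplier.

Assume that $C$ is not normal. Let $K$ be its core in $H$ and let $d=|C:K|>1$. The centralizer of $K$ is normal in $H$ and contains $C$, so it equals $H$. The group $H/K$ is a solvable transitive group of degree $p$, so by Galois' theorem it embeds in $\mathrm{AGL}(1,p)$. Therefore $d\mid p-1$, and $K\times\langle\sigma\rangle$ is normal in $H$. The orbits of this normal subgroup are the translates of the orbit $d\Z_v$ of $0$. As $\sigma$ commutes with $K$, we get
\[
\sigma^j(x)=x+jg(x),
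\]
where $g:\Z_v\to d\Z_v$ is constant on the cosets of $d\Z_v$, $g(0)=0$ and $pg=0$.

By normality, $\tau_1^{-1}\sigma\tau_1=\tau_b\sigma^r$ for some $b$ and some $0\le r<p$. This means that $g(x+1)=b+rg(x)$. So $\sigma$ is determined by $r$ and by $b=g(1)$, which has order $p$. There are at most $\sum_{p\mid v}p^2\le v^2$ permutations $\sigma$ that arise in this way from some $\Pi$, and we add them to $\Sigma_v$. Since $1<d\mid p-1$, they have $p\ne2$, and $d=2$ when $p=3$.
\end{proof}

The dominant contribution to our probability comes from involutions, and its size depends on how many cells they fix.

\begin{lem}\label{inv}
Let $N\ge12$ and let $\sigma=\mu_u\in\Aut_0(\Pi)$ have order $2$. Let $\pi$ send the cell containing $a$ to the cell containing $\pm ua$, and let $f$ be the number of its fixed cells. Then $f\le N/6$ or $f=N/5$. In the latter case $u$ is determined by $v$, and one of the following holds:
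\begin{itemize}
\item[1)] $N$ is odd and $\sigma=\rho^N$ on $S$,
\item[2)] $\{h,k\}=\{4,6\}$, $\pi\alpha_r\pi=\alpha_r^{-1}$ and $\pi\alpha_c\pi=\alpha_c^{-1}$.
\end{itemize}
\end{lem}
\begin{proof}
We may assume $f>2$. The map $\sigma$ either preserves or exchanges $\Omega$ and $-\Omega$. If it preserves them, every fixed cell gives a fixed point of $\sigma$ in $S$, and there are at most two of those. So $\sigma$ exchanges them and has no fixed point in $S$. Put $w=-u$, identified with its multiplier. Then $w$ permutes $\Omega$ with $f$ fixed points.

\textbf{CASE 1: $\sigma$ has sign $+1$.} Here $\sigma=\rho^N$ on $S$, and \eqref{rho} gives $w\omega_rw=\omega_c$. Thus $w$ exchanges rows with columns, $h=k$ and $m=n$. Since $(w\omega_r)^2$ is an $N$-cycle, $N$ is odd and $w\omega_r$ is an $N$-cycle. A fixed entry of a row $L$ also lies in the column $wL$, so each row has at most one. Hence $f\le n\le N/3$.

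If $f=N/3$, then $k=3$ and $n$ is odd. In that case $\omega_r$ and $w\omega_r$ are even permutations of $\Omega$, while $w$ is a product of $n$ transpositions. This is impossible, so $f<N/3$.

\textbf{CASE 2: $\sigma$ has sign $-1$.} Here \eqref{rho} gives $w\omega_rw=\omega_r^{-1}$ and $w\omega_cw=\omega_c^{-1}$. Regard each line (row or column) as a polygon through its ordering. On an invariant line $w$ is a reflection, so the numbers of its fixed entries and of its reversed sides add up to $2$. As $\sigma$ is a reflection of the cycle $\rho$ without fixed points, the equation $\rho(x)=\sigma(x)$ has exactly two solutions. By \eqref{rho}, this says that the whole array has exactly two reversed sides.

If $h$ or $k$ were odd, each fixed entry would give its own reversed side, contrary to $f>2$. So $h$ and $k$ are even. Then $m+n$ is odd, whence $h\ne k$ and $4\mid N$.

Exactly $f/2$ rows and $f/2$ columns contain fixed entries, and one further invariant line contains the reversed sides. An entry that lies in an invariant row and in an invariant column is fixed. So the lines with fixed entries cover $f(h+k)/2-f$ cells, and the further line is disjoint from them. Therefore
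\begin{equation}\label{quarter}
N>\tfrac12f(h+k-2)\ge4f.
\end{equation}

We now treat the two cases together, knowing that $2<f<N/3$. Let $d$ be the additive order of $w-1$. The fixed points of $w$ in $\Z_v$ form $d\Z_v$, so
\begin{equation}\label{fix}
2f=\frac vd-\frac v{\mathrm{lcm}(d,q)}\le\frac{2N}d,
\end{equation}
with equality if $\gcd(d,q)=1$. The element $w-1$ is fixed by $\sigma$, so it lies in $J$. Thus $d\mid t$ and $q\mid v/d$. Write $w=1+cv/d$ with $\gcd(c,d)=1$. From $(w+1)(w-1)=0$ we get
\begin{equation}\label{cong}
cv/d\equiv-2\pmod d.
\end{equation}
\begin{itemize}
\item If $d$ is odd, \eqref{cong} gives $\gcd(d,v/d)=1$ and determines $c$ modulo $d$. Hence $f=N/d$, and $u$ is determined by $v$ and $d$. In particular $d\ne1,3$.
\item If $d=2$, then $f=N/2$ for odd $q$, and $f=N(q-2)/(2q-2)$ for even $q$. So $f=0$ or $f\ge N/3$, and both are excluded.
\item If $d=4$, \eqref{cong} gives $v\equiv8\pmod{16}$. As $4\mid t\mid 2N$, the number $N$ is even. So we are in Case 2, and $4\mid N$. Then $8$ divides $t=v-2N$, so $q$ is odd and $f=N/4$. This contradicts \eqref{quarter}.
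\end{itemize}
Thus either $d\ge6$ and $f\le N/6$, or $d=5$ and $f=N/5$. If the latter occurs in Case 2, then \eqref{quarter} gives $h+k<12$, so $\{h,k\}=\{4,6\}$.
\end{proof}

\begin{lem}\label{unique}
An ordered skeleton with $\{h,k\}=\{4,6\}$ has at most one involution that conjugates $\alpha_r$ and $\alpha_c$ to their inverses and fixes $N/5$ cells.
\end{lem}
\begin{proof}
Say $h=4$ and $k=6$. The fixed cells of such an involution lie in $N/10$ of the $N/4$ rows and in $N/10$ of the $N/6$ columns. Let $\pi\ne\pi'$ be two of them. Some column contains fixed cells of both. On that column they are reflections of a hexagon through vertices, so $(\pi\pi')^3$ fixes its cells. Moreover $\pi\pi'$ commutes with the $N$-cycle $\alpha_c\alpha_r$, so it is a power of that cycle. Hence $\pi\pi'$ has order $3$ and fixes no cell.

Now $\pi\pi'\pi$ is a third involution of the same kind. As $3N/10>N/4$, two of the three preserve a common row. Their product is $(\pi\pi')^{\pm1}$, which cannot act without fixed points on four cells.
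\end{proof}

Set $\Psi(N)=2^{2N/5}(N/5)!\,(2N/5)!$, where $x!=\Gamma(x+1)$. Then $\Psi(N)=N^{3N/5}e^{O(N)}$.

\begin{thm}\label{main}
Fix admissible parameters with $N\ge12$, an ordered skeleton $(B,\alpha_r,\alpha_c)$, and a set $\Omega$ such that $S$ is the disjoint union of $\Omega$ and $-\Omega$. Fill $B$ by a uniformly random bijection $F:B\to\Omega$, and let $\Pi$ be the resulting embedding. Then
\[
\mathbb P(\Aut(\Pi)\ne\Z_v)\le\frac{\Psi(N)+128N^{3+7N/12}}{N!}=(1+o(1))\frac{\Psi(N)}{N!}.
\]
If $t=1$, this probability is at most $128N^{3+N/3}/N!=(N!)^{-2/3}e^{O(N)}$.
\end{thm}
\begin{proof}
Extend $F$ to $B\times\{\pm1\}$ by $F(b,\pm1)=\pm F(b)$. By \eqref{rho}, the $2N$-cycle $R=F^{-1}\rho F$ does not depend on $F$. Suppose $\Aut(\Pi)\ne\Z_v$ and take $\sigma\in\Sigma_v\cap\Aut_0(\Pi)$. Then $F^{-1}\sigma F$ is one of the $4N$ symmetries of the cycle $R$.

Let $\hat\sigma$ be the one of $\sigma$ and $-\sigma$ that preserves $\Omega$. The permutation $\pi=F^{-1}\hat\sigma F$ of $B$ is determined by that symmetry of $R$. So at most $8Nv^2\le128N^3$ pairs $(\sigma,\pi)$ occur. For a given pair, the number of $F$ with $F\pi=\hat\sigma F$ is at most the order $z$ of the centralizer of $\pi$. There are three possibilities.
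\begin{itemize}
\item[1)] $\sigma$ has odd order $p$. Then it acts as a power of $\rho$ and preserves $\Omega$, so all cycles of $\pi$ have length $p$. Hence $z=p^{N/p}(N/p)!\le N^{N/3}$.
\item[2)] $\sigma$ has order $2$ and $\pi$ fixes $f\le N/6$ cells. Then
\[
z=f!\,2^{(N-f)/2}\big(\tfrac{N-f}2\big)!\le N^{(N+f)/2}\le N^{7N/12}.
\]
\item[3)] $\sigma$ has order $2$ and $f=N/5$. Then $z=\Psi(N)$. By Lemmas \ref{inv} and \ref{unique}, at most one pair $(\sigma,\pi)$ is of this kind.
\end{itemize}
Summing gives the first bound.

For $t=1$ it is enough to exclude multipliers $\mu_u$ of order $2$. If $u\Omega=\Omega$, then $u-1$, which is negated by $u$, lies in $J=\{0\}$. So $u=1$, a contradiction. If $u\Omega=-\Omega$, then $u+1$, which is fixed by $u$, lies in $J$. So $u=-1$ and $f=N$, contrary to Lemma \ref{inv}.
\end{proof}

The next two examples show that the first bound is asymptotically attained, and that the exponent in the second is optimal.

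\begin{ex}\label{ex5}
Let $h=k=t=5$ and let $m=n\ge5$ be odd, with $n\not\equiv2\pmod5$. Consider the graph on $\Z_n$ in which $i$ is adjacent to $i\pm1$ and $i\pm2$. The $n+1$ edges outside the path $0,1,\dots,n-1$ form a connected graph, so Lemma \ref{tree} gives a one-face rotation. Identify the half at $i$ of the edge $\{i,j\}$ with the cell $(i,j)$, so that $\iota$ becomes transposition.

Add the diagonal cells, inserting $(i,i)$ anywhere in the cycle at $i$, and call the resulting permutation $\alpha_r$. Since $\iota$ fixes the new cells, $\iota\alpha_r$ is still a single cycle, now of odd length $N=5n$. So $\alpha_c=\iota\alpha_r\iota$ is compatible with $\alpha_r$.

Here $\Z_v\cong\Z_5\times\Z_{2n+1}$. Take $\Omega=\Z_5\times\{1,\dots,n\}$ and $w=(-1,1)$. Both $\iota$ on the cells and $w$ on $\Omega$ have $n$ fixed points and $2n$ transpositions. Hence exactly $\Psi(N)$ fillings satisfy $F\iota=wF$. For each of them $w\omega_rw=\omega_c$, so $\mu_{-w}$ commutes with $\rho$. Therefore $\mathbb P(\Aut(\Pi)\ne\Z_v)\ge\Psi(N)/N!$.
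\end{ex}

\begin{ex}\label{ex1}
We use the skeleton and the entries of \cite{B,CM}. Let $t=1$ and let $v=6n+1>7$ be a prime with $v\equiv7\pmod{36}$. Take $B=\Z_3\times\Z_n$, and let $\alpha_r$ and $\alpha_c$ be the translations by $(0,1)$ and $(1,0)$. Let $\Omega$ be the set of non-zero squares and let $u\in\Omega$ have order $3$. There are $3^nn!$ fillings with $F\alpha_c=\mu_uF$, and for each of them $\mu_u$ commutes with $\rho$. So the probability is at least $3^{N/3}(N/3)!/N!=(N!)^{-2/3}e^{O(N)}$.
\end{ex}

\section{Compatible orderings of a given array}
In this section the array $A$ is fixed. Let $\mathcal O$ be the set of the cycles $\rho$ given by its compatible pairs. For $\rho\in\mathcal O$ put $\omega(x)=\rho(-x)$. The orbits of $\omega$ are the columns and the negatives of the rows, and we call them \emph{blocks}. Conversely, a $2N$-cycle on $S$ belongs to $\mathcal O$ whenever its $\omega$ has these orbits.

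Three elements of a block form an \emph{aligned} triple if they have the same cyclic order $a,b,c$ in $\omega$ and in $\rho$. By Lemma \ref{three}, applied to both permutations, we then have $(a\,b\,c)\rho\in\mathcal O$. We call this operation a \emph{switch}. A triple is \emph{short} if it lies in a run of at most $15$ consecutive elements of a cycle of $\omega$. The proof of Lemma \ref{three} shows that a short triple is still short after it has been switched.

Suppose that $\sigma\in\Sigma_v$ is an automorphism of sign $\varepsilon$ of $\Pi(\rho_0)$, for some $\rho_0\in\mathcal O$. Define a permutation of $S$ by
\begin{equation}\label{eta}
\eta=\sigma\ \text{ if }\varepsilon=1,\qquad \eta=\rho_0\sigma\ \text{ if }\varepsilon=-1.
\end{equation}
Either $\eta$ has prime order and no fixed point, or it is an involution with two fixed points. The count of ascents in the next proof is the one behind Chapuy's trisection lemma \cite{Ch}.

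\begin{lem}\label{triples}
Let $\eta$ be as in \eqref{eta}. If $N$ is large enough, every $\rho\in\mathcal O$ has at least $N/200$ disjoint short aligned triples, none of which is $\eta$-invariant.
\end{lem}
\begin{proof}
Order $S$ linearly along $\rho$, and call $x$ an \emph{ascent} if $\omega(x)>x$. Consider a pair $x<-x$. Then $\omega(-x)=\rho(x)\le-x$, so $-x$ is not an ascent. Also $\omega(x)=\rho(-x)$, so $x$ is an ascent unless $-x$ is the last element. Hence there are exactly $N-1$ ascents.

Regard each block of size at most $15$ as one \emph{segment}. Cut each larger block into segments of between $8$ and $15$ consecutive elements. On a segment without aligned triples, $\omega$ and $\rho$ induce opposite cyclic orders. Such a segment has one ascent if it is a whole block, and at most two otherwise. An aligned block of size $3$ has two ascents.

Note also that, if $\eta$ does not have order $3$, at most two members of a family of disjoint triples are $\eta$-invariant.

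\textbf{CASE 1: $\max(h,k)\ge4$.} At most $N$ elements lie in blocks of size $3$. In a larger segment without aligned triples, at most a quarter of the elements are ascents. Together, these two kinds of segment contain at most $2N/3+N/4$ ascents. So at least $(N/12-1)/15$ segments of size at least $4$ contain an aligned triple.

Two cyclic orders on four points agree on $0$, $2$ or $4$ triples. Each of these segments therefore contains two aligned triples with two common elements. If $\eta$ has order $3$, they cannot both be invariant. Choosing one triple in each segment, we obtain at least $N/180-3$ suitable triples for any $\eta$.

\textbf{CASE 2: $h=k=3$.} There are $2n$ blocks and $3n-1$ ascents, so $n-1$ blocks are aligned. As $N=3n$, it suffices to show that, when $\eta=\sigma$ has order $3$, the number $y$ of invariant blocks is at most $(n+3)/2$.

If $\sigma$ is a multiplier, it acts on the connected graph $B$, preserving its two sides and fixing no edge. The quotient is connected and has $n$ edges and $y+(2n-y)/3$ vertices. This gives the bound.

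Otherwise, since $\sigma$ has no fixed point in $S$, Proposition \ref{list} shows that it acts on $S$ as a translation. The map $\omega_0(x)=\rho_0(-x)$ then satisfies $\omega_0\sigma=\sigma^{-1}\omega_0$. On an invariant block $\omega_0$ would equal $\sigma^{\pm1}$, which contradicts this relation. So $y=0$.
\end{proof}

\begin{thm}\label{every}
There is an absolute constant $c>0$ with the following property. Let $A$ be any $\QH_t(m,n;h,k)$ that admits compatible orderings, and choose a compatible pair uniformly at random. Then
\[
\mathbb P(\Aut(\Pi)\ne\Z_v)=O(e^{-cN}),
\]
uniformly in $A$ and in the parameters.
\end{thm}
\begin{proof}
Let $N$ be large and $s=\lfloor N/(4\cdot10^6)\rfloor$. Fix $\sigma\in\Sigma_v$ and $\varepsilon=\pm1$. Let $\mathcal O'$ consist of those $\rho\in\mathcal O$ for which $\sigma$ is an automorphism of sign $\varepsilon$. By Proposition \ref{list}, it suffices to prove that $|\mathcal O'|\le2^{-s}|\mathcal O|$, since the probability is then at most $4v^22^{-s}$.

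We count the sequences $\rho_0,\dots,\rho_s$ built as follows. Take $\rho_0\in\mathcal O'$ and define $\eta$ by \eqref{eta}. Obtain $\rho_i$ from $\rho_{i-1}$ by switching a short aligned triple $X_i$. We require that $X_i$ is not $\eta$-invariant and avoids $W_{i-1}\cup\eta W_{i-1}$, where $W_j=X_1\cup\dots\cup X_j$. By Lemma \ref{triples}, each step has at least $N/200-6s\ge N/400$ choices. So there are at least $|\mathcal O'|(N/400)^s$ sequences.

Now we count them backwards. We have $\rho_i=\Theta\rho_0$, where $\Theta$ is a product of disjoint $3$-cycles with support $W_i$. For either sign,
\[
\Delta_i:=\rho_i\sigma\rho_i^{-\varepsilon}\sigma^{-1}=\Theta\cdot(\eta\,\Theta^{-\varepsilon}\eta^{-1}).
\]
The second factor has support $\eta W_i$. So $\Delta_i$ moves at most $6s$ points, and it moves every point of the non-empty set $X_i\setminus\eta X_i$.

The permutation $\Delta_i$ is determined by $\rho_i$, and $X_i$ is short for $\rho_i$. Given $\rho_i$, there are therefore at most $6s\cdot28\cdot27\le N/800$ possibilities for the last $3$-cycle, and hence for $\rho_{i-1}$. So there are at most $|\mathcal O|(N/800)^s$ sequences, and the claim follows.
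\end{proof}

\begin{rem}
By averaging, the same bound holds when an array with compatible orderings is chosen uniformly, with the array restricted to any class, such as the Heffter arrays. The exponential rate in Theorem \ref{every} is optimal up to the value of $c$. Indeed, each symmetric array of Example \ref{ex5} has at most $24^{2N/5}$ compatible pairs, and one of them gives a group larger than $\Z_v$.
\end{rem}

\section{Non-isomorphic embeddings}
Given admissible parameters, let $I$ be the number of isomorphism classes of the embeddings defined by all the $\QH_t(m,n;h,k)$. Let $U$ be the number of pairs $(\alpha,\beta)$ of permutations of a fixed $N$-set such that:
\begin{itemize}
\item[a)] $\alpha$ has cycle type $h^m$ and $\beta$ has cycle type $k^n$,
\item[b)] a cycle of $\alpha$ and a cycle of $\beta$ have at most one common point,
\item[c)] $\beta\alpha$ is an $N$-cycle.
\end{itemize}
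Set $\delta=2$ if $h=k$, and $\delta=1$ otherwise. The reduction to multipliers in the next proof is taken from \cite[Section 5]{C}.

\begin{prop}\label{reduce}
We have $I=(1+o(1))\,2^NU/(2\delta\phi(v))$, and a proportion $1-o(1)$ of the classes have group $\Z_v$.
\end{prop}
\begin{proof}
Exactly $2^NU$ triples $(\Omega,\omega_r,\omega_c)$ come from arrays. The cycle $\rho$ determines $\Omega$ up to sign, and $\rho$ and $\Omega$ determine the orderings. Replacing $\Omega$ by $-\Omega$ exchanges the roles of rows and columns, which is allowed exactly when $h=k$. So each $\rho$ comes from $\delta$ triples, and the set $\mathcal R$ of all these cycles has size $2^NU/\delta$. By Theorem \ref{every}, all but a proportion $O(e^{-cN})=o(1/\phi(v))$ of them give the group $\Z_v$.

The group $\Z_v^*\times\{\pm1\}$ acts on $\mathcal R$ by $\rho\mapsto\mu_u\rho^{\pm1}\mu_u^{-1}$. Here we use that $\rho^{-1}$ comes from the array $-A$ with reversed orderings. Suppose $\Aut(\Pi(\rho))=\Z_v$. Then the stabilizer of $\rho$ is trivial. Moreover, an isomorphism from $\Pi(\rho)$ to $\Pi(\rho')$ can be chosen to fix $0$, and it normalizes the translations, so it is a multiplier. The isomorphism class of $\rho$ in $\mathcal R$ is thus an orbit of size $2\phi(v)$.
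\end{proof}

\begin{prop}\label{order}
For all admissible parameters, $U=\dfrac{(N!)^2}{m!\,n!}\,e^{O(N)}$.
\end{prop}
\begin{proof}
The upper bound follows from condition a). Let $V$ be the number of ordered skeletons in the $m\times n$ grid, so that $U=N!\,V/(m!\,n!)$. We must show that $V\ge N^Ne^{-O(N)}$. Set $D=N/(hk)=n/h=m/k\ge1$. By Lemma \ref{tree}, a skeleton with an even spanning tree has at least $(hk)^Ne^{-O(N)}$ compatible pairs. So it suffices to find $D^Ne^{-O(N)}$ such skeletons.

\textbf{STEP 1: one skeleton.} By symmetry assume $m\ge n$. In row $i$, for $0\le i<m$, fill the columns $\lfloor in/m\rfloor+j$ modulo $n$, for $0\le j<h$. The rows that meet a given column are the integers of a half-open interval of length $hm/n=k$, read modulo $m$. So each column has $k$ cells. For each $s\in\Z_n$ choose a row $r_s$ that starts in column $s$.

If $h\ge4$, let $T$ consist of the first two cells of $r_0,\dots,r_{n-2}$ and the first cell of every other row. The remaining edges include $(r_s,s+2)$ and $(r_s,s+3)$ for all $s$, so they form a connected graph. Their number $N-m-n+1$ is even.

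If $h=3$, then $n$ is odd. Let $T$ consist of all cells of $r_0,r_2,\dots,r_{n-3}$ and the first cell of every other row, and orient the remaining edges towards the rows. In both cases $T$ is an even spanning tree.

\textbf{STEP 2: many skeletons containing $T$.} Fix an orientation of the edges outside $T$ with even in-degrees. Let $E_1$ of them point to columns and $E_2$ to rows, and put $L_j=\max(0,E_j-2hk)$. Number the edges of the first kind, and regard their heads as labelled half-edges, each permanently attached to its column.

For $i=1,\dots,L_1$, exchange the head of edge $i$ with the head of a later edge, keeping the graph simple. If edge $i$ is currently $(r,c)$, we need only avoid the edges whose column is adjacent to $r$ or whose row is adjacent to $c$. There are at most $2hk$ of these, including edge $i$ itself. So there are at least $L_1!$ sequences of choices. Then do the same with the edges of the second kind. Degrees and in-degrees do not change, so $T$ remains an even spanning tree.

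Put $L=L_1+L_2$, so that $N-m-n-4hk\le L\le N$. The choices are determined by the final heads of the $L$ processed edges. Given the final skeleton, each of these heads has at most $hk$ possibilities. The number of skeletons obtained is thus at least
\[
\frac{L_1!\,L_2!}{(hk)^L}\ge\frac{2^{-N}L!}{(hk)^L}\ge(2e)^{-N}D^L\ge D^{N-m-n}e^{-O(N)}.
\]
Here we used $N^L/L!\le e^N$ and $D^{4hk}\le e^{4hkD}=e^{4N}$.

\textbf{STEP 3: relabelling.} The tree $T$ has at most $mk^mh^n$ automorphisms that preserve its two sides. To see this, choose the image of one row, and then the image of each further vertex among the neighbors of the image of its parent. Permuting rows and columns thus gives at least $m!\,n!/(mk^mh^n)\ge D^{m+n}e^{-O(N)}$ distinct copies of $T$. Step 2 applies to each copy, and a skeleton contains at most $2^N$ of them. This yields $D^Ne^{-O(N)}$ skeletons.
\end{proof}

For fixed $h$ and $k$ we can be more precise. We combine the hook character method (see Stanley \cite{St}) with the method of moments, as used for regular graphs by Bollob\'as \cite{Bo}.

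\begin{lem}\label{hook}
Fix $h,k\ge3$ and $b\ge0$. Let $g_1\in S_M$ have all but at most $b$ points in cycles of length $h$. Let $g_2$ be uniformly random of cycle type $k^{M/k}$, and suppose that $\mathrm{sgn}(g_2g_1)=(-1)^{M-1}$. Then $g_2g_1$ is an $M$-cycle with probability $(2+o(1))/M$ as $M\to\infty$, uniformly in $g_1$.
\end{lem}
\begin{proof}
Let $\chi_j$ be the character of the $j$-th exterior power of the standard representation, of degree $\binom{M-1}j$. On an $M$-cycle $\chi_j$ takes the value $(-1)^j$, and all other irreducible characters vanish. By character orthogonality, the probability is
\[
\frac1M\sum_{j=0}^{M-1}(-1)^j\frac{\chi_j(g_1)\chi_j(g_2)}{\binom{M-1}j}.
\]
The term $j=0$ equals $1$. Since $\chi_{M-1-j}=\mathrm{sgn}\cdot\chi_j$, the terms $j$ and $M-1-j$ are equal.

If $g$ has cycle lengths $\ell_i$, then $\sum_j\chi_j(g)(-z)^j=(1-z)^{-1}\prod_i(1-z^{\ell_i})$. For $g_1$ this polynomial is $Q(z)(1-z^h)^a$, where $ah\le M-1$ and $Q$ has bounded degree and coefficients. For $ih\le j\le(M-1)/2$ we have $\binom ai^h\le\binom{ah}{ih}\le\binom{M-1}j$. So in this range $\chi_j(g_1)=O\big(\binom{M-1}j^{1/3}\big)$, and the same holds for $g_2$. The terms with $1\le j\le M-2$ therefore add up to $O\big(\sum_{j=1}^{M-2}\binom{M-1}j^{-1/3}\big)=O(M^{-1/3})$.
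\end{proof}

\begin{prop}\label{asym}
For fixed $h,k$, set $\lambda=\frac{(h-1)(k-1)}2-1$. Then
\[
U=(1+o(1))\,\frac{2e^{-\lambda}}N\cdot\frac{N!}{h^mm!}\cdot\frac{N!}{k^nn!}.
\]
\end{prop}
\begin{proof}
Fix $\alpha$ of type $h^m$ and choose $\beta$ uniformly of type $k^n$. Let $\mathcal C$ be the event that $\beta\alpha$ is an $N$-cycle. By Lemma \ref{hook}, $\mathbb P(\mathcal C)\sim2/N$. Call a $k$-cycle \emph{bad} if two of its points lie in one cycle of $\alpha$, and let $Z$ be the number of bad cycles of $\beta$. We show that, for each fixed $r$, the $r$-th factorial moment of $Z$ conditional on $\mathcal C$ tends to $\lambda^r$. This gives $\mathbb P(Z=0\mid\mathcal C)\to e^{-\lambda}$, which is the statement.

Let $\theta_1,\dots,\theta_r$ be disjoint bad cycles, and let $Y$ be the union of their supports. They are all cycles of $\beta$ with probability
\[
\frac{(N-rk)!\,k^r\,n!}{N!\,(n-r)!}\sim N^{-r(k-1)}.
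\]
Condition on this event. Write $\beta=\beta'\theta_1\cdots\theta_r$ and $\gamma=\theta_1\cdots\theta_r\alpha$. If a cycle of $\gamma$ lies inside $Y$, then $\mathcal C$ fails. Otherwise, let $\gamma'$ be obtained by deleting the points of $Y$ from the cycles of $\gamma$. Then $\mathcal C$ holds exactly when $\beta'\gamma'$ is a single cycle on the complement of $Y$. All but $O(1)$ points of $\gamma'$ lie in $h$-cycles, and $\mathrm{sgn}(\gamma')=(-1)^{|Y|}\mathrm{sgn}(\gamma)$. So Lemma \ref{hook} applies, and $\mathcal C$ has conditional probability $(2+o(1))/N$.

It remains to count the tuples for which $\gamma$ has no cycle inside $Y$. There are $(\lambda+1+o(1))N^{k-1}$ bad cycles. Apart from $O(N^{r(k-1)-1})$ tuples, each $\theta_i$ meets exactly $k-1$ cycles of $\alpha$, and no cycle of $\alpha$ meets two of the $\theta_i$. Consider a tuple with these properties.

Every point $x$ of a cycle of $\gamma$ inside $Y$ satisfies $\alpha(x)\in Y$. As $h\ge3$, each $\theta_i$ contains at most one such point, and for it $\gamma(x)$ again lies in $\theta_i$. So $\gamma$ has a cycle inside $Y$ if and only if $\theta_i(\alpha(x))=x$ for some $i$ and $x$. The number of $k$-cycles with this property is $(1+o(1))N^{k-1}$. This leaves $(\lambda^r+o(1))N^{r(k-1)}$ tuples, as required.
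\end{proof}

Since $m!=(N!)^{1/h}e^{O(N)}$ and $n!=(N!)^{1/k}e^{O(N)}$, Propositions \ref{reduce}, \ref{order} and \ref{asym} give our last theorem.

\begin{thm}\label{number}
For all admissible parameters, the number of non-isomorphic biembeddings of $K_{\frac vt\times t}$ defined by the arrays $\QH_t(m,n;h,k)$ is
\[
I=(N!)^{2-\frac1h-\frac1k}\,e^{O(N)},
\]
and a proportion $1-o(1)$ of them have full automorphism group $\Z_v$. If $h$ and $k$ are fixed then, uniformly in $t$,
\[
I=(1+o(1))\,\frac{e^{1-(h-1)(k-1)/2}\;2^N\,(N!)^2}{\delta\,N\,\phi(v)\,h^m\,k^n\,m!\,n!}.
\]
\end{thm}

\begin{rem}
At least $(\frac12-o(1))I$ of these classes come from non-zero sum Heffter arrays, by the first moment argument of \cite{CDP}. Indeed, fill any ordered skeleton at random, choosing $\Omega$ at random too. A line has at most $N/3$ cells. Given all of its entries but one, the last is uniform on at least $4N/3$ values. As $m+n\le2N/3$, the probability that some line has sum zero is at most $1/2$.

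If $t=1$, $v$ is prime and $h=k$, all faces of such an embedding have length $kv$ \cite[Section 2]{C}. So, for a prime $v=2nk+1$ with $n\ge k\ge3$ both odd, $K_v$ has at least $(N!)^{2-2/k}e^{-O(N)}$ non-isomorphic $kv$-gonal biembeddings.
\end{rem}

\begin{rem}
Two questions about Heffter arrays are not settled here. Theorem \ref{every} lets the orderings vary, and we do not prove the analogue of Theorem \ref{main} for a random zero-sum filling of one fixed ordered skeleton. We also do not determine how many of the classes in Theorem \ref{number} come from Heffter arrays.
\end{rem}

\end{document}
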